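\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Rd}{\R^d}
\newcommand{\Td}{\mathbb T^d}
\newcommand{\cN}{\mathcal N}
\newcommand{\bN}{\mathbf N}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Higher order differentiability]{Higher order differentiability of functions in the Zygmund classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

In 1945 Zygmund \cite{Z} studied the functions whose second differences
\[
\Delta_2f(x,h)=f(x+h)+f(x-h)-2f(x)
\]
are no larger than those of a Lipschitz function. A bounded continuous function on $\Rd$ belongs to the Zygmund class $\Lambda_*(\Rd)$ if
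\[
\|f\|_*=\sup_{x,h}\frac{|\Delta_2f(x,h)|}{|h|}<\infty,
\]
and to the small Zygmund class $\lambda_*(\Rd)$ if this quotient tends to zero with $h$, uniformly in $x$. The standard example in $\Lambda_*(\R)$ is the Weierstrass series $\sum 2^{-n}\cos(2^nx)$, which by a theorem of Hardy \cite{Ha} has no finite derivative at any point. Nevertheless, a Zygmund function always has some points of better regularity. At a local maximum, for instance, the two increments $f(x\pm h)-f(x)$ have the same sign, so each is controlled by their sum. The size of the set of good points was found by Makarov \cite{Ma1,Ma2} for $d=1$, and by Donaire, Llorente and Nicolau \cite{DLN1} in all dimensions.

\begin{thmA}[Makarov; Donaire, Llorente and Nicolau]\

(a) If $f\in\Lambda_*(\Rd)$, the points $x$ at which $f(x+h)-f(x)=O(|h|)$ form a set of Hausdorff dimension at least $1$.

(b) If $f\in\lambda_*(\Rd)$, its points of differentiability form a set of Hausdorff dimension at least $1$.

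(c) The number $1$ cannot be increased in either statement.
\end{thmA}

Differentiability almost everywhere depends on a quadratic condition. By a \emph{modulus} we mean a nondecreasing function $\omega\colon(0,1]\to(0,1]$ such that $\omega(t)/t$ is nonincreasing, and we put
\[
S(t)=\Big(\int_t^1\omega(s)^2\,\frac{ds}{s}\Big)^{1/2}.
\]
For $k\ge1$, let $\Lambda^k_\omega(\Rd)$ consist of the functions with bounded continuous derivatives up to order $k-1$ such that
\[
|\Delta_2D^{k-1}f(x,h)|\le C|h|\,\omega(|h|),\qquad x\in\Rd,\quad 0<|h|\le1 .
\]
We write $\Lambda^k_*$ when $\omega\equiv1$, and $\lambda_*^k$ for the subclass in which $D^{k-1}f\in\lambda_*$. By a theorem of Stein and Zygmund (\cite{SZ}, \cite[Chapter VIII]{S}), if $f\in\Lambda^k_\omega$ then $D^{k-1}f$ is differentiable almost everywhere, unless
\begin{equation}\label{div}
\int_0^1\omega(t)^2\,\frac{dt}{t}=\infty .
\end{equation}
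Theorem A says that for $k=1$ a set of dimension one survives beyond this threshold.

This paper determines for which derivatives such a set survives. The difficulty is to control several quantities at the same point. A scalar Bloch martingale is bounded on a set of full dimension, and this was applied to higher order Zygmund classes in \cite{CLN}. A vector valued one may be unbounded everywhere \cite[p.~34]{Ma1}. Between these extremes, sufficient conditions were given in \cite[Section 5]{DLN1} and \cite{DLN2}. We will give a necessary and sufficient condition for all homogeneous differential operators with constant coefficients.

Fix a smooth function $\varphi$ of integral one supported in the unit ball. Put $\varphi_t(x)=t^{-d}\varphi(x/t)$ and $f_t=f*\varphi_t$, so that $D^kf_t$ plays the role of a divided difference of order $k$ at scale $t$. Periodic functions are functions on $\Td=\Rd/\Z^d$. Our first result shows that for $k\ge2$ the good points can disappear completely as soon as the Stein--Zygmund theorem ceases to apply.

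\begin{thm}\label{t1}
Let $d\ge2$ and $k\ge2$, and let $\omega$ be a modulus satisfying \eqref{div}. There are a real valued periodic function $f\in\Lambda^k_\omega(\Rd)$ and a constant $c>0$ such that, for all small $t>0$,
\[
|D^kf_t(x)|\ge c\,S(t)\qquad\text{for every }x\in\Rd .
\]
\end{thm}

Since $D^k\varphi_t$ annihilates every polynomial $\pi$ of degree less than $k$, this gives
\[
\sup_{|h|\le t}|f(x+h)-\pi(h)|\ge c'\,t^kS(t)
\]
for all such $\pi$ and all $x$. Thus $f$ has no Taylor expansion of order $k$ at any point, and the divided differences of $D^{k-1}f$ are unbounded at every point. Taking $\omega(t)=(\log(e/t))^{-1/2}$ we obtain a function in the plane which is nowhere twice differentiable, although its gradient is in the small Zygmund class. The rate $S(t)$ is optimal; see Remark~\ref{r1}.

Now let $P=\sum_{|\alpha|=k}A_\alpha\partial^\alpha$, where $k\ge1$ and the $A_\alpha$ are real $m\times l$ matrices. The operator acts on functions $f\colon\Rd\to\R^l$ and has symbol $P(\xi)=\sum A_\alpha\xi^\alpha$. We always assume that the ranges of the matrices $P(\xi)$ span $\R^m$, which amounts to discarding redundant components. Put
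\[
E_P(f)=\Big\{x\in\Rd:\ \limsup_{t\to0}|Pf_t(x)|<\infty\Big\}.
\]
We say that $P$ is of \emph{gradient type} if either $m=1$ or
\[
Pf=L\nabla(qf)
\]
for some $m\times d$ matrix $L$ and some scalar valued homogeneous operator $q$ of order $k-1$.

\begin{thm}\label{t2}\

(a) Suppose that $P$ is of gradient type. Then $\dim E_P(f)\ge d+1-m$ for every $f\in\Lambda_*^k(\Rd)$. If $f\in\lambda_*^k(\Rd)$, then $Pf_t$ converges on a set of dimension at least $d+1-m$. There is $f\in\lambda^k_*(\Rd)$ with $\dim E_P(f)=d+1-m$.

(b) Suppose that $P$ is not of gradient type. Then there is a periodic $f\in\lambda_*^k(\Rd)$ such that
\begin{equation}\label{escape}
\lim_{t\to0}\ \min_{x\in\Rd}|Pf_t(x)|=\infty .
\end{equation}
In particular $E_P(f)$ is empty.
\end{thm}

For scalar $f$, the criterion is that $m\ge2$ linearly independent operators of order $k$ always have a common good point if and only if their symbols have a common factor of degree $k-1$. For example, if $f\in\lambda_*^2(\R^2)$ there are points where $f_{xx}$ and $f_{xy}$ both exist, but there may be none where $f_{xx}$ and $f_{yy}$ both exist. The lower bounds in (a) follow quickly from the earlier results. The main content of the theorem is that there are no other positive cases.

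Our functions are series $\sum g_n$ in which each term increases a convex function of $\sum_{j<n}Pg_j$. Following \cite{DLN1}, and in the spirit of Nash \cite{Na}, the increase comes from the square of an increment that is nearly tangent to a level set. For the gradient this leaves an exceptional set. We remove it with two devices. A small corrector produces a gain where the main oscillation vanishes, and such a corrector exists whenever $P$ is not of gradient type. Thin walls produce a gain where different oscillations are glued together. The form of our first corrector was suggested by the periodic functions $a(x)+b(y)+\sin x\sin y$ with nowhere vanishing trace-free Hessian, which appear in the counterexamples to the Carath\'eodory conjecture announced by Alp\"oge, who credits J.-P.~Smith, and simplified by Ando and Umehara \cite{AU}. To reach the exact condition \eqref{div}, we use blocks of a lacunary series in place of single oscillations.

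Section 2 contains the gluing procedure common to all the examples. Sections 3 and 4 prove Theorems~\ref{t1} and~\ref{t2}. In Section 5 we show that \eqref{div} is also the exact threshold for Theorem~\ref{t2}(b), apart from one explicit family of operators for which the threshold is left open. We also deduce a converse of Rolle's theorem and a result on fields with differential constraints.

Throughout, $c$ and $C$ are positive constants that may depend on the operator and other fixed data, but not on the step of a construction. We write $\|g\|_{C^j}=\max_{i\le j}\|D^ig\|_\infty$.

\section{Waves and walls}

Let $0<\mu<1/e$ and $K\ge1$. A smooth function $G\colon\Rd\to\R^l$ is a \emph{$(\mu,K)$-wave} if
\begin{gather*}
\|G\|_{C^{k-1}}\le1,\qquad \|D^{k-1}G\|_*\le\mu,\\
\|D^kG\|_\infty\le\mu\log(1/\mu),\qquad \|D^{k+1}G\|_\infty\le K .
\end{gather*}
Given $N\in\R^m$, we say that $G$ \emph{gains $\gamma$ in the direction $N$ outside the set $Z$} if
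\[
\ip{N}{PG}+|PG|^2
\]
is nonnegative on $\Rd$ and at least $\gamma$ on $\Rd\setminus Z$. If no set is mentioned, $Z$ is empty. The next proposition passes from a constant direction to a variable one.

\begin{prop}\label{glue}
Let $\cN\subset\R^m\setminus\{0\}$ be compact. There are constants $\mu_0$ and $C$, depending only on $P$ and $\cN$, for which the following holds. Let $\eps,\eta,\rho\in(0,1]$, $K\ge1$ and $\gamma$ satisfy
\[
\mu:=\eps\eta\le\mu_0,\qquad 4\mu^6\le\gamma\le\mu/4,
\]
and put $\rho'=\mu^{23}\rho/K$. Assume that for each $N\in\cN$ there is a $(\mu,K)$-wave $G_N$ which gains $\gamma$ in the direction $N$ outside a set $Z_N$. Let $\bN\colon\Td\to\R^m$ have Lipschitz constant at most $1/\rho$, and let $U\subset\bN^{-1}(\cN)$.

Then there is a smooth function $g$ on $\Td$, supported within distance $\rho$ of $U$, such that $g$ and $W=Pg$ have these properties.
\begin{enumerate}[(a)]
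\item One has
\begin{gather*}
\|g\|_{C^{k-1}}\le\eps\rho,\qquad \|D^{k-1}g\|_*\le C\eps,\\
\|W\|_\infty\le C\log(e/\eta),\qquad \|D^{k+1}g\|_\infty+\|DW\|_\infty\le\frac{\eps}{2\rho'} .
\end{gather*}
\item $\ip{\bN}{W}+\eta|W|^2\ge-\gamma/(4\eta)$ on $\Td$.
\item $\ip{\bN}{W}+\eta|W|^2\ge\gamma/(2\eta)$ on $U\setminus Z$, where $Z$ is a union of at most $C(\mu^7\rho)^{-d}$ translates of sets
\[
\mu^{21}\rho\,\{x\in Z_N:|x|\le\sqrt d\,\mu^{-14}\},\qquad N\in\cN .
\]
\end{enumerate}
\end{prop}

We place a rescaled wave in each of many small cubes. Cutting off a wave causes a loss, but the loss is quadratic in the amplitude and occurs only near the faces. On a thin neighbourhood of a face we can add a term with a linear gain, at almost no cost elsewhere.

\begin{proof}[Proof of Proposition~\ref{glue}]
Put $\theta=\mu^7$ and $r_i=\theta^i\rho$ for $i=1,2,3$. We take $\mu_0$ as small as the estimates require.

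\medskip
1. \textsl{The cubes.}

For $N\ne0$ the row vector $N^TP(\xi)$ is not identically zero, because the ranges of $P(\xi)$ span $\R^m$. Hence it is nonzero at every vector of a generic orthonormal basis. By compactness, for each $N\in\cN$ there are an orthonormal basis $\xi_1,\dots,\xi_d$ and vectors $a_i\in\R^l$ with
\begin{equation}\label{nonchar}
\ip{N}{P(\xi_i)a_i}=1,\qquad |a_i|\le C .
\end{equation}
Let $x_1,x_2,\dots$ be a maximal $r_1$-separated subset of $U$. Put $N_j=\bN(x_j)$, let $\xi_{j,i}$ and $a_{j,i}$ be the corresponding vectors, and define
\[
Q_j=\{x:|\ip{\xi_{j,i}}{x-x_j}|\le r_1\text{ for }i=1,\dots,d\}.
\]
These cubes cover $U$. The concentric cubes $3Q_j$ embed in $\Td$, have bounded overlap and lie within distance $\rho$ of $U$. Moreover
\begin{equation}\label{freeze}
|\bN-N_j|\le C\theta\quad\text{on }3Q_j .
\end{equation}
Let $\Gamma=\bigcup_j\big((1+\theta)Q_j\setminus(1-\theta)Q_j\big)$.

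\medskip
2. \textsl{The waves.}

Choose smooth functions $\psi_j,\tilde\psi_j$ with values in $[0,1]$, whose derivatives of order $i$ are $O(r_2^{-i})$, as follows. The function $\psi_j$ is $1$ on $(1-\theta)Q_j$ and $0$ outside $Q_j$. The function $\tilde\psi_j$ is $1$ on $Q_j$ and $0$ outside $(1+\theta)Q_j$. Put
\[
\chi_j=\psi_j\prod_{i<j}(1-\tilde\psi_i),\qquad \chi=\sum_j\chi_j .
\]
The sets $\{\chi_j\ne0\}$ are disjoint, and bounded overlap gives $|D^i\chi_j|\le Cr_2^{-i}$ for $i\le k+1$. Outside $\Gamma$ the function $\chi$ takes only the values $0$ and $1$. Also $\chi=1$ on $U\setminus\Gamma$, as one sees by considering the first cube that contains a given point. Define
\[
H(x)=\sum_j\chi_j(x)\,r_3^k\,G_{N_j}\Big(\frac{x-x_j}{r_3}\Big).
\]
Set $w(x)=(PG_{N_j})((x-x_j)/r_3)$ where $\chi_j(x)\ne0$, and $w(x)=0$ where $\chi(x)=0$. Since $r_3/r_2=\theta$, Leibniz's rule gives
\begin{equation}\label{PH}
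PH=\chi w+O(\theta),\qquad |w|\le C\mu\log(1/\mu).
\end{equation}

\medskip
3. \textsl{The walls.}

Fix a smooth function $\beta\colon\R\to[0,1]$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$, and a function $B$ with $B^{(k)}=\beta$. Then $|B^{(i)}(y)|\le C(1+|y|)^{k-1-i}$ for $i<k$. Let $0\le\zeta_j\le1$ be smooth, equal to $1$ on $2Q_j$ and supported in $3Q_j$, with derivatives of order $i$ of size $O(r_1^{-i})$. Define
\[
\widetilde H(x)=\mu\sum_{j,i,\pm}a_{j,i}\,\zeta_j(x)\,r_2^k\,B\Big(\frac{\ip{\xi_{j,i}}{x-x_j}\pm r_1}{r_2}\Big).
\]
On $3Q_j$, the derivatives of order $\nu<k$ of the factor $r_2^kB(\cdots)$ are bounded by $C\theta r_1^{k-\nu}$. So the terms of $P\widetilde H$ in which $\zeta_j$ is differentiated are $O(\theta)$, and
\begin{equation}\label{PHt}
P\widetilde H=Y+O(\theta),\qquad Y=\sum_{j,i}y_{j,i}\,P(\xi_{j,i})a_{j,i},
\end{equation}
where the functions $y_{j,i}$ are nonnegative and vanish outside $3Q_j$. Their sum $y$ satisfies $y\le C\mu$ everywhere and $y\ge\mu$ on $\Gamma$. From \eqref{nonchar} and \eqref{freeze} we get
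\begin{equation}\label{push}
\ip{\bN}{Y}\ge\tfrac34y,\qquad |Y|\le Cy .
\end{equation}

\medskip
4. \textsl{Size estimates.}

Put $g=(H+\widetilde H)/\eta$. By Leibniz's rule,
\begin{align*}
\|H\|_{C^{k-1}}&\le Cr_3,&\|D^kH\|_\infty&\le C\mu\log\frac1\mu,&\|D^{k+1}H\|_\infty&\le \frac{CK}{r_3},\\
\|\widetilde H\|_{C^{k-1}}&\le C\mu r_2,&\|D^k\widetilde H\|_\infty&\le C\mu,&\|D^{k+1}\widetilde H\|_\infty&\le \frac{C\mu}{r_2}.
\end{align*}
As $K/r_3=\mu^2/\rho'$ and $\eps\log(1/\mu)\le\log(e/\eta)$, this proves (a) except for the Zygmund seminorm.

The bound on $D^k\widetilde H$ gives $\|D^{k-1}\widetilde H\|_*\le C\mu$. Up to a function with Lipschitz constant $O(\theta)$, the derivative $D^{k-1}H$ equals $\sum\chi_jv_j$, where $v_j(x)=r_3(D^{k-1}G_{N_j})((x-x_j)/r_3)$. We have $\|v_j\|_\infty\le r_3$ and $\|v_j\|_*\le\mu$, and so
\[
\|\chi_jv_j\|_*\le\|v_j\|_*+2\|v_j\|_\infty\|D\chi_j\|_\infty\le C\mu .
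\]
A second difference involves three points and hence at most three terms of the sum. This completes (a).

\medskip
5. \textsl{The gain.}

There is nothing to check outside $\bigcup3Q_j$, and on this union $\bN$ is bounded. Since $w$ is small, \eqref{push} gives $|\chi w+Y|^2\ge\chi^2|w|^2-y/4$. Combining this with \eqref{freeze}--\eqref{push} and $C\theta\le\mu^6$, we find
\[
\eta\big(\ip{\bN}{W}+\eta|W|^2\big)\ge
\sum_j\chi_j\big(\ip{N_j}{w}+|w|^2\big)-\chi(1-\chi)|w|^2+\frac y2-\mu^6 .
\]
The sum on the right is nonnegative. On $\Gamma$ the right hand side is at least
\[
\mu/2-C\mu^2\log^2(1/\mu)-\mu^6\ge\mu/4\ge\gamma .
\]
Outside $\Gamma$ we have $\chi(1-\chi)=0$, so it is at least $-\mu^6\ge-\gamma/4$. If $x\in U\setminus\Gamma$, then $\chi_j(x)=1$ for some $j$, and the right hand side is at least $\gamma-\mu^6$ unless $(x-x_j)/r_3\in Z_{N_j}$. This proves (b) and (c).
\end{proof}

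All our examples have the form $f=\sum_{n\ge0}g_n$. Here $g_0$ is smooth and periodic, and $\rho_1\in(0,1]$ satisfies $\|DPg_0\|_\infty\le1/\rho_1$. For $n\ge1$ the function $g_n$ comes from Proposition~\ref{glue}, with a fixed set $\cN$, with parameters $\eps_n,\eta_n,\mu_n,\gamma_n,K_n,\rho_n$, and with $\rho_{n+1}=\rho_n'$. We write
\[
W_n=Pg_n,\qquad V_n=\sum_{j<n}Pg_j .
\]
By induction, $\|DV_n\|_\infty\le1/\rho_n$. So at step $n$ we may take for $\bN$ any $1$-Lipschitz function of $V_n$. In each application $\mu_0$ is decreased so that the required waves exist and $4\mu^6\le\gamma\le\mu/4$.

\begin{lem}\label{sum}
Let $f$ be a series of this form.
\begin{enumerate}[(a)]
\item If $\eps_n\to0$, then $f\in\lambda^k_*$. If $\eps_n\le\omega(\rho_{n+1})$ for all $n$, then $f\in\Lambda_\omega^k$.
\item One has $\|Pf_{\rho_n}-V_n\|_\infty\le C$, and
\[
\|Pf_t-V_n\|_\infty\le C\log(e/\eta_n)\qquad\text{for }\rho_{n+1}\le t\le\rho_n .
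\]
\end{enumerate}
\end{lem}

\begin{proof}
The series converges in $C^{k-1}$, because $\rho_{n+1}\le\rho_n/2$. For $j\ge1$, Proposition~\ref{glue}(a) gives
\[
\frac{|\Delta_2D^{k-1}g_j(x,h)|}{|h|}\le C\eps_j\min\Big\{1,\frac{\rho_j}{|h|},\frac{|h|}{\rho_{j+1}}\Big\}.
\]
The minima have bounded sum, and each tends to zero with $h$. This proves the first assertion of (a).

For the second, let $\rho_{n+1}<|h|\le\rho_n$. The terms with $j\ge n$ have $\eps_j\le\omega(|h|)$, so they contribute at most $C\omega(|h|)$. Since $\eps_{j+1}\ge\mu_{j+1}$, we have $\eps_{j+1}/\rho_{j+2}\ge2\eps_j/\rho_{j+1}$. Hence the terms with $1\le j<n$ contribute at most
\[
C\eps_{n-1}|h|/\rho_n\le C\omega(\rho_n)|h|/\rho_n\le C\omega(|h|).
\]
The term $g_0$ and the increments $|h|>\rho_1$ are covered by $\omega(t)\ge\omega(1)t$.

For (b), use $\|W_j*\varphi_t-W_j\|_\infty\le Ct/\rho_{j+1}$ when $j<n$, and $\|g_j*P\varphi_t\|_\infty\le C\rho_j/t$ when $\rho_j\le t$. The latter bound follows by placing $k-1$ derivatives on $g_j$ and one on $\varphi_t$. Both series are dominated by geometric ones. If $t<\rho_n$ there remains the term $W_n*\varphi_t$, which is bounded by $C\log(e/\eta_n)$.
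\end{proof}

The next lemma adapts the parameters to a given modulus.

\begin{lem}\label{scales}
Let $\omega\le\mu_0$ be a modulus satisfying \eqref{div}, and let $K_n=1$. Once $\rho_n$ and $\eta_n$ are known, one can choose $\eps_n$ so that $\eps_n=\omega(\rho_{n+1})$ and the following holds. If $\eta_{n+1}\ge c\eta_n$ for all $n$, then
\begin{equation}\label{Ssum}
S(\rho_{n+1})^2\le S(\rho_2)^2+C\sum_{j=1}^{n-1}\eps_j^2\log(1/\mu_j).
\end{equation}
\end{lem}

\begin{proof}
Consider the numbers $\eps\in(0,1]$ with $\eps\le\omega((\eps\eta_n)^{23}\rho_n)$. There are such numbers, since otherwise $\omega(t)=O(t^{1/23})$, contrary to \eqref{div}. A modulus is continuous, so there is a largest one, $\eps_n$. It is smaller than $1$, and therefore $\eps_n=\omega(\rho_{n+1})$.

By maximality, $\omega(t)\le(t/\rho_n)^{1/23}/\eta_n$ for $\rho_{n+1}\le t\le\rho_n$. For $n\ge2$ we also have $\omega(t)\le\omega(\rho_n)=\eps_{n-1}$ on this interval. Thus
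\begin{align*}
\int_{\rho_{n+1}}^{\rho_n}\omega(t)^2\frac{dt}t
&\le\int_0^1\min\Big\{\eps_{n-1},\frac{u^{1/23}}{\eta_n}\Big\}^2\frac{du}u\\
&=23\,\eps_{n-1}^2\Big(\log\frac1{\eps_{n-1}\eta_n}+\frac12\Big)
\le C\eps_{n-1}^2\log\frac1{\mu_{n-1}} .
\end{align*}
Summation gives \eqref{Ssum}.
\end{proof}

\section{Theorem~\ref{t1}}

One step of the construction uses about $\log(1/\mu)$ dyadic scales. To reach the threshold \eqref{div}, a wave must therefore gain about $\mu^2\log(1/\mu)$, which is the variance of a lacunary sum of that length. It must do so at every point, including the zeros of the sum. We achieve this with two lacunary sums $u$ and $v$ in different directions and the identity
\begin{equation}\label{ident}
u^2+v^2+\frac{(u^2-\sigma)(v^2-\sigma)}{\sigma}=\sigma+\frac{u^2v^2}{\sigma}.
\end{equation}
When $\sigma$ is their common variance, the product on the left has no frequency in either of the two directions. This allows us to produce it with a small corrector.

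For $a\in\R^l$ write $P_a(\xi)=P(\xi)a$. A zero of a homogeneous polynomial on a plane is called simple if the corresponding linear factor is not repeated.

\begin{lem}\label{two}
Let $N_0\in\R^m$ and $a\in\R^l$, and let $\xi_1,\xi_2\in\Rd$ be linearly independent, with $P_a(\xi_1)\ne0$ and $P_a(\xi_2)\ne0$. Suppose that $\xi_1$ and $\xi_2$ are simple zeros of the restriction of $\ip{N_0}{P_a}$ to their span. Then there are $c>0$ and a neighbourhood of $N_0$ such that, for all small $\mu$ and all $N$ in this neighbourhood, some $(\mu,1)$-wave gains $c\mu^2\log(1/\mu)$ in the direction $N$.
\end{lem}

\begin{proof}
Simple zeros persist and vary continuously with $N$. We keep the names $\xi_1,\xi_2$ for the zeros of $\ip N{P_a}$, and normalize them so that $e_i=P_a(\xi_i)$ are unit vectors. There is $T\ge1$ such that, uniformly for $N$ near $N_0$,
\begin{equation}\label{simple}
|\ip N{P_a(\tau\xi_1+\xi_2)}|\ge c|\tau|\qquad\text{for }|\tau|\le1/T .
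\end{equation}
Let $\delta=c_0\mu$, with $c_0$ a small constant, and put
\begin{equation}\label{lac}
J=\Big\lfloor\frac1{10}\log_2\frac1\mu\Big\rfloor,\qquad A(y)=\sum_{j=1}^J\cos(2^jy),\qquad\sigma=\frac J2 .
\end{equation}
Let $A_i$ be the periodic primitive of $A$ of order $i$ with mean zero. With $b=2^{J+1}T$, set $u=A(\ip{\xi_1}x)$, $v=A(b\ip{\xi_2}x)$ and
\[
G_1(x)=\delta a\big(A_k(\ip{\xi_1}x)+b^{-k}A_k(b\ip{\xi_2}x)\big).
\]
Then $PG_1=\delta(ue_1+ve_2)$ is orthogonal to $N$. The Weierstrass sums $A_1(y)=\sum_{j\le J}2^{-j}\sin(2^jy)$ have Zygmund seminorm bounded independently of $J$. Hence
\begin{gather*}
\|G_1\|_{C^{k-1}}+\|D^{k-1}G_1\|_*\le C\delta,\\
\|D^kG_1\|_\infty\le C\delta J,\qquad\|D^{k+1}G_1\|_\infty\le C\delta4^J .
\end{gather*}

Now consider
\[
F=\delta^2\Big(\frac{(u^2-\sigma)(v^2-\sigma)}\sigma-2\ip{e_1}{e_2}uv\Big).
\]
By \eqref{ident}, $F+|PG_1|^2\ge\delta^2\sigma$ everywhere. Both $A$ and $A^2-\sigma$ have mean zero, so $F=\sum c_\zeta e^{i\ip\zeta x}$, where $\sum|c_\zeta|\le C\delta^2J^3$ and the frequencies have the form
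\[
\zeta=\alpha\xi_1+\beta b\,\xi_2,\qquad\alpha,\beta\in\Z,\quad1\le|\alpha|,|\beta|\le2^{J+1}.
\]
For these frequencies $c\le|\zeta|\le C4^J$, and $\tau=\alpha/(\beta b)$ satisfies $c4^{-J}\le|\tau|\le1/T$. By \eqref{simple} and homogeneity, $|\ip N{P_a(\zeta)}|\ge c4^{-J}|\zeta|^k$. Therefore
\[
G_2=a\sum_\zeta\frac{c_\zeta\,e^{i\ip\zeta x}}{i^k\ip N{P_a(\zeta)}}
\]
is real, solves $\ip N{PG_2}=F$, and for small $\mu$ satisfies
\[
\|G_2\|_{C^{k+1}}\le C\delta^2J^316^J\le\mu^{3/2}.
\]
If $c_0$ is small, $G=G_1+G_2$ is a $(\mu,1)$-wave. Finally, for small $\mu$,
\begin{align*}
\ip N{PG}+|PG|^2&\ge F+|PG_1|^2-2|PG_1||PG_2|\\
&\ge\delta^2J/2-C\delta J\mu^{3/2}\ge\delta^2J/4 .\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
Let $P=(\partial_1+i\partial_2)^k$, regarded as an operator from real valued functions to $\R^2$-valued functions. On the unit circle of the first coordinate plane its symbol is $(\cos k\vartheta,\sin k\vartheta)$. For $N\ne0$, the scalar product with $N$ is $|N|\cos(k\vartheta-\vartheta_0)$, which has $k\ge2$ simple zeros in $[0,\pi)$. So Lemma~\ref{two} applies at every $N_0\ne0$. By compactness we may use Proposition~\ref{glue} with
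\[
\cN=\{1\le|N|\le2\},\qquad K=1,\qquad\gamma=c_1\mu^2\log(1/\mu),\qquad Z=\emptyset .
\]
Multiplying $\omega$ by a constant, we assume that $\omega\le\mu_0$.

Apply the proposition once with $\bN$ constant and $U=\Td$. By (c), the resulting $Pg$ has no zeros. Given a large constant $s_1$, a multiple $g_0$ of this function satisfies $|V_1|\ge s_1$ everywhere. We construct $g_n$ and an increasing sequence $s_n$ so that
\begin{equation}\label{inv1}
|V_n(x)|\ge s_n\qquad\text{for all }x .
\end{equation}
Assuming \eqref{inv1}, take
\[
\bN=V_n/s_n,\qquad U=\{|V_n|\le2s_n\},\qquad\eta_n=1/(2s_n),
\]
choose $\eps_n$ by Lemma~\ref{scales}, and let $g_n$ be given by Proposition~\ref{glue}. Define
\[
s_{n+1}^2=s_n^2+\frac{\gamma_n}{2\eta_n^2}=s_n^2+\frac{c_1}2\eps_n^2\log\frac1{\mu_n}.
\]
The last term is at most $C\log(2es_n)$, so $s_{n+1}\le3s_n/2$ if $s_1$ is large. On $U$, property (c) gives
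\[
|V_{n+1}|^2=|V_n|^2+2s_n\big(\ip{\bN}{W_n}+\eta_n|W_n|^2\big)\ge s_{n+1}^2 .
\]
Outside $U$, property (a) gives $|V_{n+1}|\ge2s_n-C\log(2es_n)\ge3s_n/2$. This proves \eqref{inv1} for $n+1$.

By Lemma~\ref{sum}(a), $f=\sum g_n$ belongs to $\Lambda_\omega^k$. Since $\eta_{n+1}\ge2\eta_n/3$, estimate \eqref{Ssum} gives $S(\rho_{n+1})\le Cs_n$. In particular $s_n\to\infty$. For large $n$ and $\rho_{n+1}\le t\le\rho_n$, Lemma~\ref{sum}(b) now yields
\[
|Pf_t|\ge s_n-C\log(2es_n)\ge s_n/2\ge cS(t).
\]
As $|Pf_t|\le C|D^kf_t|$, the theorem follows.
\end{proof}

\begin{rem}\label{r1}
No periodic $f\in\Lambda^k_\omega$ admits a lower bound of larger order. Apply Parseval's identity to $\Delta_2D^{k-1}f(\cdot,h)$ and average over $|h|\le2^{-j}$. This gives
\[
\sum_{2^j\le|\nu|<2^{j+1}}|\nu|^{2k}|\hat f(\nu)|^2\le C\omega(2^{-j})^2,
\]
and consequently
\[
\int_{\Td}|D^kf_t|^2\le C\sum_{j\ge0}\omega(2^{-j})^2\min\{1,(2^jt)^{-2}\}\le C(1+S(t)^2).
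\]
For the function of Theorem~\ref{t1}, the minimum of $|D^kf_t|$ is thus comparable to its quadratic mean.
\end{rem}

\section{Theorem~\ref{t2}}

For a general operator, suitable waves need not exist in all directions, so we cannot push radially as in Section 3. We use instead a strictly convex function whose gradient stays in a small ball. Write $[v]=(1+|v|^2)^{1/2}$. The gradient of this function has norm less than $1$, and the eigenvalues of its Hessian lie between $[v]^{-3}$ and $1$. Paragraphs 1--4 prove part (b), and paragraphs 5 and 6 prove part (a).

\medskip
\noindent\textbf{1.} We begin by showing that an open set of good directions is enough.

\begin{prop}\label{barrier}
Let $\cN\subset\R^m\setminus\{0\}$ be a closed ball. Suppose that for all small $\mu$ and all $N\in\cN$, some $(\mu,1)$-wave gains $\gamma(\mu)$ in the direction $N$.
\begin{enumerate}[(a)]
\item If $\gamma(\mu)=c\mu^4$, some periodic $f\in\lambda_*^k$ satisfies \eqref{escape}.
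\item If $\gamma(\mu)=c\mu^2\log(1/\mu)$ and $\omega$ is a modulus satisfying \eqref{div}, some periodic $f\in\Lambda_\omega^k$ satisfies \eqref{escape}.
\end{enumerate}
\end{prop}

\begin{proof}
Let $N_0$ be the centre of $\cN$ and $\kappa$ its radius, which we may assume is at most $1$. For $s\ge1$ put
\[
\Phi_s(v)=\ip{N_0}v+\kappa\Big(1-\frac1{2s}\Big)[v]-s+1 .
\]
The map $\nabla\Phi_s$ is $1$-Lipschitz and takes values in $\cN$. For $0\le\delta\le1$ we have
\begin{equation}\label{shift}
\Phi_{s+\delta}(v)-\Phi_s(v)\ge\delta\Big(\frac{\kappa[v]}{4s^2}-1\Big).
\end{equation}
Start with $g_0=0$ and $s_1=\rho_1=1$. We will maintain
\begin{equation}\label{inv2}
\Phi_{s_n}(V_n(x))\ge0\qquad\text{for all }x .
\end{equation}
With a large constant $C_1\ge16/\kappa$, take
\[
M_n=C_1s_n^2,\quad\eta_n=\frac{\kappa}{4(3M_n)^3},\quad\bN=\nabla\Phi_{s_n}(V_n),\quad U=\{|V_n|\le M_n\}.
\]
In case (a) let $\eps_n=\mu_0n^{-1/4}$. In case (b) assume $\omega\le\mu_0$ and choose $\eps_n$ by Lemma~\ref{scales}. Let $g_n$ be given by Proposition~\ref{glue}, and put
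\[
\delta_n=\gamma_n/(4\eta_n)\le1,\qquad s_{n+1}=s_n+\delta_n .
\]

If $C_1$ is large, then $\|W_n\|_\infty\le C\log(e/\eta_n)\le M_n/2$. On the support of $g_n$ we have $|V_n|\le M_n+1$, so the segment from $V_n$ to $V_{n+1}$ lies in the ball $|v|\le2M_n$. On that ball the Hessian of $\Phi_{s_n}$ is at least $2\eta_n$. Hence, at every point,
\[
\Phi_{s_n}(V_{n+1})\ge\Phi_{s_n}(V_n)+\ip{\bN}{W_n}+\eta_n|W_n|^2 .
\]
On $U$ the right hand side is at least $2\delta_n$, and by \eqref{shift} replacing $s_n$ by $s_{n+1}$ costs at most $\delta_n$. Outside $U$ it is at least $-\delta_n$. There, however, $[V_{n+1}]\ge M_n/2$, so the same replacement gains at least $\delta_n$. This proves \eqref{inv2} for $n+1$.

If $s_n$ were bounded, $\eta_n$ would be bounded below. Then $\sum\delta_n$ would diverge: in case (a) because $\sum\eps_n^4=\infty$, and in case (b) by \eqref{Ssum}. This contradiction shows that $s_n\to\infty$. Now \eqref{inv2} gives $(|N_0|+1)[V_n]\ge s_n-1$, while $\log(e/\eta_n)\le C\log(es_n)$. Lemma~\ref{sum} gives both \eqref{escape} and the regularity of $f$.
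\end{proof}

\noindent\textbf{2.} Suppose that some matrix $P(\xi)$ has rank at least two, and let $N_0$ be a nonzero vector in its range. For $N$ near $N_0$ there are uniformly bounded vectors $a_1,a_2$ with
\[
\ip N{P(\xi)a_1}=0,\qquad|P(\xi)a_1|=1,\qquad\ip N{P(\xi)a_2}=1 .
\]
Use the notation \eqref{lac}, with $\delta=c_0\mu$ and $c_0$ small. Let $\widetilde A_k$ be the periodic primitive of $\sigma-A^2$ of order $k$ with mean zero, and put
\[
G(x)=\delta a_1A_k(\ip\xi x)+\delta^2a_2\widetilde A_k(\ip\xi x).
\]
The second term has $C^{k+1}$ norm at most $C\delta^2J^22^J\le\mu^{3/2}$. As in Lemma~\ref{two}, $G$ is a $(\mu,1)$-wave and
\[
\ip N{PG}+|PG|^2\ge\delta^2\sigma-C\delta J\mu^{3/2}\ge c\mu^2\log(1/\mu).
\]
So both parts of Proposition~\ref{barrier} apply to $P$.

\medskip
\noindent\textbf{3.} Suppose now that every $P(\xi)$ has rank at most one. Divide a nonzero column by the greatest common divisor of its entries, and call the result $p$. Every column is a rational multiple of $p$, and hence a polynomial multiple by unique factorization. Thus
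\begin{equation}\label{factor}
P(\xi)=p(\xi)q(\xi),
\end{equation}
where $p$ is a column of linearly independent homogeneous polynomials without common factor, and $q$ is a row of homogeneous polynomials. The operator is of gradient type exactly when $\deg p\le1$. Fix $a\in\R^l$ such that $q_a(\xi)=q(\xi)a$ is not identically zero. Then $P_a=q_a\,p$.

\begin{lem}\label{alg}
If $\deg p\ge2$, there are a plane $\Pi\subset\Rd$, a unit vector $M$ and a vector $N_0\neq0$ with the following properties. On $\Pi$, the polynomial $\ip{N_0}p$ has only simple complex zeros, at least one of which is real, and none of which is a zero of $q_a\ip Mp$.
\end{lem}

\begin{proof}
Necessarily $d\ge2$. The common zeros of the components of $p$ have codimension at least two in complex projective space, so a generic projective line misses them. Real lines are Zariski dense among all lines. Hence there is a real plane $\Pi$ on which the components of $p$ have no common factor and $q_a\not\equiv0$.

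Choose a unit vector $M$ with $\ip Mp\not\equiv0$ on $\Pi$. Choose $M'\in\R^m$ such that $\ip{M'}p$ vanishes at none of its finitely many projective zeros. The quotient $\ip{M'}p/\ip Mp$ is a nonconstant real rational function on the projective line of $\Pi$. Take a finite value $t_0$ attained at a real point, which is neither a critical value nor a value attained at a zero of $q_a$. Then $N_0=M'-t_0M$ has the required properties.
\end{proof}

\noindent\textbf{4.} Lemma~\ref{two} is not always available. For $P=(\partial_1^3,\partial_2^3)$, each nonzero polynomial $\ip N{P(\xi)}$ vanishes in only one real direction of the plane. The next lemma needs just one direction. It rests on the fact that a rational function of degree at least two is not a M\"obius transformation, and this is what separates $P$ from a gradient.

\begin{lem}\label{one}
Suppose that $\deg p\ge2$, and let $N_0$ be as in Lemma~\ref{alg}. There are $c>0$ and a neighbourhood of $N_0$ such that, for all small $\mu$ and all $N$ in this neighbourhood, some $(\mu,1)$-wave gains $c\mu^4$ in the direction $N$.
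\end{lem}

\begin{proof}
For $N$ near $N_0$, the polynomial $\ip Np$ has a real zero $\xi\in\Pi\setminus\{0\}$ depending continuously on $N$. Fix $\xi'\in\Pi$, linearly independent of $\xi$, so short that $q_a\ip Mp$ does not vanish at $\xi+\tau\xi'$ for $|\tau|\le2$. Put
\[
R(\tau)=\frac{\ip N{p(\xi+\tau\xi')}}{\ip M{p(\xi+\tau\xi')}},\qquad y=\ip\xi x,\qquad z=\ip{\xi'}x .
\]
Then $R(0)=0$, and for $N=N_0$ the rational function $R$ has degree $\deg p\ge2$.

Let $u$ be a real trigonometric polynomial made of exponentials $e^{i(\nu y+\alpha z)}$, with integers $\nu\ne0$ and $|\alpha|\le2$. Dividing each coefficient by $i^k\ip M{P_a(\nu\xi+\alpha\xi')}$ and multiplying by $a$, we obtain a real function $G$ with
\[
\ip M{PG}=u,\qquad\ip N{PG}=\mathcal Ru ,
\]
where $\mathcal R$ multiplies $e^{i(\nu y+\alpha z)}$ by $R(\alpha/\nu)$. Since $|PG|\ge|u|$, we need to make $\mathcal Ru+u^2$ positive.

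Consider the six linear functionals on finitely supported complex sequences $(c_\nu)_{\nu\ge1}$ given by
\[
\sum(\pm1)^\nu c_\nu,\qquad\sum(\pm1)^\nu R(1/\nu)c_\nu,\qquad\sum(\pm1)^\nu i\nu R(1/\nu)c_\nu .
\]
We claim that they are linearly independent for $N=N_0$. Restrict a linear relation first to even and then to odd $\nu$. In each case it gives an equation
\[
b_1+b_2R(\tau)+b_3R(\tau)/\tau=0
\]
for infinitely many $\tau$, and hence for all $\tau$. Unless $b_1=b_2=b_3=0$, this forces $R(\tau)=-b_1\tau/(b_2\tau+b_3)$, which has degree at most one. So the sum and the difference of each pair of coefficients in the relation vanish, proving the claim.

A nonzero $6\times6$ minor remains bounded away from zero for $N$ near $N_0$. We can therefore prescribe the values of the six functionals, with uniform bounds, using six fixed indices $\nu$. Given $0<\delta<1$, we obtain $h=\operatorname{Re}\sum c_\nu e^{i(\nu y+z)}$ such that
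\begin{equation}\label{jets}
h=\cos z,\qquad\mathcal Rh=0,\qquad\partial_y\mathcal Rh=-2\delta\cos y\cos z
\end{equation}
whenever $\sin y=0$. Choose also an even $\nu_0>0$ with $R(2/\nu_0)\ne0$ for $N$ near $N_0$, and put
\[
\tilde h=-\frac{\cos(\nu_0y+2z)}{2R(2/\nu_0)} .
\]
The coefficients of $h$ and $\tilde h$ are bounded uniformly in $N$ and $\delta$.

By \eqref{jets}, the function $\mathcal Rh+2\delta h\sin y$ and its derivative in $y$ vanish where $\sin y=0$. At the same points, $h^2+\mathcal R\tilde h=\cos^2z-\frac12\cos2z=\frac12$. Consequently, for all $y$ and $z$,
\[
|\mathcal Rh+2\delta h\sin y|\le C\sin^2y,\qquad h^2+\mathcal R\tilde h\ge\tfrac14-C\sin^2y .
\]
Take $u=\delta\sin y+\beta h+\beta^2\tilde h$, where $\beta=c_1\delta^2$. Since $\mathcal R(\sin y)=0$,
\begin{align*}
\mathcal Ru+u^2
&\ge\delta^2\sin^2y+\beta(\mathcal Rh+2\delta h\sin y)+\beta^2(h^2+\mathcal R\tilde h)-C\beta^2\delta\\
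&\ge(\delta^2-C\beta)\sin^2y+\beta^2(\tfrac14-C\delta)\ \ge\ \beta^2/8,
\end{align*}
provided $c_1$ and $\delta$ are small. The corresponding $G$ satisfies $\|G\|_{C^{k+1}}\le C\delta$. It is the required wave when $\delta$ is a small constant multiple of $\mu$.
\end{proof}

Every operator that is not of gradient type is covered by paragraph 2 or by Lemma~\ref{one}. Proposition~\ref{barrier}(a) therefore proves Theorem~\ref{t2}(b).

\medskip
\noindent\textbf{5.} We turn to the lower bounds in part (a). A function $u\in\Lambda_*$ differs from an affine function by $O(t)$ on every ball of radius $t$, and by $o(t)$, uniformly, if $u\in\lambda_*$; see \cite[Lemma 2]{DLN1} and its proof. Subtracting this affine function shows that
\begin{equation}\label{quot}
\partial_iu_t(x)=\frac{u(x+te_i)-u(x)}t+O(1),
\end{equation}
with $o(1)$ in place of $O(1)$ if $u\in\lambda_*$. Here $e_i$ is the $i$-th coordinate vector.

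Suppose first that $m=1$. A real dyadic martingale $(X_n)$ on the unit cube is called Bloch if the values of $X_n$ on touching cubes of generation $n$ have uniformly bounded differences, and little Bloch if these differences tend to zero uniformly. A Bloch martingale is bounded on a set of dimension $d$, and a little Bloch martingale converges on a set of dimension $d$ (\cite{Ma1}, \cite{Ll}; see \cite[Section 5]{DLN1}). Write $Pf=\operatorname{div}u$, where the components of $u$ are linear combinations of derivatives of $f$ of order $k-1$. On a dyadic cube $Q$ of generation $n$, let $X_n$ be the outward flux of $u$ through $\partial Q$ divided by the volume of $Q$. This is a martingale. Affine approximation gives
\[
X_n|_Q=Pf_t(x)+O(1)\qquad\text{for }x\in\overline Q,\quad2^{-n-1}\le t\le2^{-n},
\]
with $o(1)$ if $f\in\lambda^k_*$. So the martingale is Bloch, respectively little Bloch, and both lower bounds follow.

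Now let $m\ge2$ and $Pf=L\nabla u$, where $u=qf\in\Lambda_*$. The matrix $L$ has rank $m$. After a rotation, $Pf$ is an invertible matrix times $\nabla_{x'}u$, where $x=(x',x'')\in\R^m\times\R^{d-m}$. Apply Theorem A to each function $u(\cdot,x'')$. By \eqref{quot}, every slice $x''=\text{const}$ meets $E_P(f)$ in a set of dimension at least $1$. If $f\in\lambda_*^k$, the same holds for the set where $Pf_t$ converges. On the other hand, if a set has zero $s$-dimensional Hausdorff measure and $s>d-m$, almost all its slices have zero $(s-d+m)$-dimensional measure \cite[Theorem 7.7]{Mat}. Both sets therefore have dimension at least $d+1-m$.

\medskip
\noindent\textbf{6.} It remains to prove that the bound is attained. For $m=1$ take $f=0$. Let $m\ge2$, so that $P_a(\xi)=q_a(\xi)L\xi$ with $q_a\not\equiv0$. Choose $\xi_1,\dots,\xi_{m-1}$ such that the vectors $P_a(\xi_i)$ are linearly independent, and let $N_0\ne0$ be orthogonal to them. Let $\cN$ be a closed ball with centre $N_0$ and small radius $\kappa\le1$. For $N\in\cN$, replace each $\xi_i$ by its projection onto $(L^TN)^\perp$. The vectors $P_a(\xi_i)$ are then orthogonal to $N$ and uniformly independent.

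For $0<\tau<1/4$, choose a smooth odd $2$-periodic function $\phi$ with $|\phi|\le1$ and $|\phi'|\le C/\tau$, such that $|\phi(y)|=1$ when $\operatorname{dist}(y,\Z)\ge\tau$. Let $\phi_k$ be its periodic primitive of order $k$ with mean zero. If $c_0$ is a small constant,
\[
G_N(x)=c_0\mu\,a\sum_{i=1}^{m-1}\phi_k(\ip{\xi_i}x)
\]
is a $(\mu,1/\tau)$-wave. It gains $\gamma=c\mu^2$ in the direction $N$ outside
\[
Z_N=\{x:\operatorname{dist}(\ip{\xi_i}x,\Z)<\tau\text{ for }i=1,\dots,m-1\}.
\]
The set $Z$ of Proposition~\ref{glue} is then covered by $C(\mu,\rho)\tau^{-(d+1-m)}$ balls of radius $\tau$, where the constant does not depend on $\tau$.

Put $\Phi(v)=\ip{N_0}v+\kappa[v]$. Starting with $g_0=0$, apply the proposition with
\[
U=\Td,\qquad\bN=\nabla\Phi(V_n),\qquad\eps_n=\eta_n=\mu_0n^{-1/4}.
\]
Choose $\tau_n\le2^{-n-2}$ so that $C(\mu_n,\rho_n)\tau_n^{1/n}\le2^{-n}$, and call $Z^{(n)}$ the exceptional set at step $n$. The coverings show that $\limsup Z^{(n)}$ has dimension at most $d+1-m$.

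Suppose that $x\notin\limsup Z^{(n)}$ and that $V_n(x)$ is bounded. The Hessian of $\Phi$ is bounded below on a ball containing this sequence, and $\eta_n\to0$. So at $x$, for large $n$,
\[
\Phi(V_{n+1})-\Phi(V_n)\ge\ip{\bN}{W_n}+\eta_n|W_n|^2\ge\frac{\gamma_n}{2\eta_n}\ge cn^{-3/4}.
\]
This contradicts the boundedness of $V_n(x)$. By Lemma~\ref{sum}, $f=\sum g_n$ belongs to $\lambda_*^k$ and $E_P(f)\subset\limsup Z^{(n)}$. Together with paragraph 5, this proves Theorem~\ref{t2}(a).\hfill$\qed$

\section{Moduli, zeros and differential constraints}

If $\omega$ does not satisfy \eqref{div}, the Stein--Zygmund theorem shows that $Pf_t$ converges almost everywhere for all $P$ and all $f\in\Lambda_\omega^k$. We now prove the converse outside one family of operators. Call $P$ \emph{exceptional} if $m=2$ and $P$ has the form \eqref{factor} with $\deg p$ odd and at least $3$.

\begin{thm}\label{t3}
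Suppose that $P$ is neither of gradient type nor exceptional. For every modulus $\omega$ satisfying \eqref{div}, some periodic $f\in\Lambda^k_\omega(\Rd)$ satisfies \eqref{escape}.
\end{thm}

\begin{proof}
By Proposition~\ref{barrier}(b) and paragraph 2 of Section 4, it suffices to verify the hypothesis of Lemma~\ref{two} when $P$ has the form \eqref{factor}. If $\deg p$ is even, the polynomial $\ip{N_0}p$ of Lemma~\ref{alg} has a second real zero, because its nonreal zeros occur in pairs. That hypothesis therefore holds.

In the remaining case $m\ge3$ and $\deg p\ge3$. We claim that the vectors
\begin{equation}\label{triple}
p(\xi),\qquad Dp(\xi)\zeta,\qquad p(\zeta)
\end{equation}
are linearly independent for generic $(\xi,\zeta)$. The first two are, since otherwise the quotients of the components of $p$ would be constant. If the claim fails, then for generic $\xi$ the vector $p(\zeta)$ is, modulo $p(\xi)$ and for generic $\zeta$, a multiple of a linear function of $\zeta$. Apply this at two points $\xi',\xi''$ with $p(\xi')$ and $p(\xi'')$ independent, and use a basis of $\R^m$ beginning with these two vectors. We find linear forms $\ell_i,\ell_i'$ such that
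\[
\frac{p_i}{p_3}=\frac{\ell_i}{\ell_3}\quad(i\ge2),\qquad\frac{p_1}{p_3}=\frac{\ell_1'}{\ell_3'} .
\]
So $p_3$ divides $\ell_3\ell_3'p_i$ for every $i$. The components of $p$ have no common factor, and hence $p_3$ divides $\ell_3\ell_3'$. This contradicts $\deg p\ge3$ and proves the claim.

Choose $\xi,\zeta$ with $q_a(\xi)q_a(\zeta)\ne0$ such that the triple \eqref{triple} is independent, and remains so when $\xi$ and $\zeta$ are interchanged. A generic $N_0$ orthogonal to $p(\xi)$ and $p(\zeta)$ is orthogonal to neither $Dp(\xi)\zeta$ nor $Dp(\zeta)\xi$. Then $\xi$ and $\zeta$ are the two simple zeros required in Lemma~\ref{two}.
\end{proof}

The conclusion also holds for exceptional operators that satisfy the hypothesis of Lemma~\ref{two}. For the others, such as $(\partial_1^3,\partial_2^3)$, Theorem~\ref{t2}(b) gives an example in $\lambda^k_*$, but we do not know the exact condition on $\omega$.

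Rolle's theorem says that the derivative of a smooth periodic function has a zero. That this fails for $(\partial_1+i\partial_2)^2$ is the starting point of \cite{AU}, and an example of order six is used in \cite{WY}. Theorem~\ref{t2} identifies all the operators for which it holds.

\begin{cor}
The operator $P$ is of gradient type if and only if $Pg$ has a zero for every smooth periodic function $g$.
\end{cor}

\begin{proof}
If $m=1$, then $Pg$ is a real function with mean zero. If $Pg=L\nabla(qg)$, it vanishes at a maximum of $qg$. For any other operator take $g=f_t$, with $f$ as in Theorem~\ref{t2}(b) and $t$ small.
\end{proof}

Finally we consider fields defined by an equation rather than by a potential. Call a periodic vector valued distribution $v$ a \emph{little Bloch field} if its components are sums of first derivatives of functions in $\lambda_*$. Let $\mathcal A$ be a homogeneous differential operator with constant real coefficients acting on $\R^m$-valued fields. Assume that $\mathcal A(\xi)$ has the same rank for all $\xi\ne0$, and that the kernels of these matrices span $\R^m$.

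\begin{cor}
Suppose that $m\ge2$ and that there is no invertible matrix $L$ with $\ker\mathcal A(\xi)=\R L\xi$ for all $\xi\ne0$. Then there is a little Bloch field $v$ with $\mathcal Av=0$ such that $|v*\varphi_t|\to\infty$ uniformly as $t\to0$.
\end{cor}

\begin{proof}
By a theorem of Rai\c{t}\u{a} \cite[Theorem 1]{R}, there is a homogeneous operator $P$ such that the range of $P(\xi)$ is $\ker\mathcal A(\xi)$ for all $\xi\ne0$. Composing with the Laplacian if necessary, we may assume that its order is positive. Suppose that $P(\xi)=L\xi\,q(\xi)$. Then $L$ is surjective because the kernels span $\R^m$, and injective because none of them is trivial. This is excluded by hypothesis. Hence $P$ is not of gradient type, and we take $v=Pf$ with $f$ as in Theorem~\ref{t2}(b).
\end{proof}

This applies, for instance, to divergence free fields in dimension $d\ge3$. The two excluded cases are scalar functions and, up to a linear change of coordinates in $\R^m$, curl free fields. They correspond to Makarov's scalar martingales and to the conservative martingales of \cite{DLN1}.

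\begin{thebibliography}{DLN2}

\bibitem[AU]{AU} N. Ando and M. Umehara, \emph{A simple construction of smooth counterexamples to the Loewner and Carath\'eodory conjectures}, arXiv:2610.34036.

\bibitem[CLN]{CLN} A. J. Castro, J. G. Llorente and A. Nicolau, \emph{Oscillation of generalized differences of H\"older and Zygmund functions}, arXiv:1610.08155.

\bibitem[DLN1]{DLN1} J. J. Donaire, J. G. Llorente and A. Nicolau, \emph{Differentiability of functions in the Zygmund class}, Proc. London Math. Soc. (3) \textbf{108} (2014), 133--158. Numbering refers to arXiv:1012.3545.

\bibitem[DLN2]{DLN2} J. J. Donaire, J. G. Llorente and A. Nicolau, \emph{Boundary values of harmonic gradients and differentiability of Zygmund and Weierstrass functions}, Rev. Mat. Iberoam. \textbf{30} (2014), 1037--1071.

\bibitem[Ha]{Ha} G. H. Hardy, \emph{Weierstrass's non-differentiable function}, Trans. Amer. Math. Soc. \textbf{17} (1916), 301--325.

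\bibitem[Ll]{Ll} J. G. Llorente, \emph{Boundary values of harmonic Bloch functions in Lipschitz domains: a martingale approach}, Potential Anal. \textbf{9} (1998), 229--260.

\bibitem[Ma1]{Ma1} N. G. Makarov, \emph{Probability methods in the theory of conformal mappings}, Leningrad Math. J. \textbf{1} (1990), 1--56.

\bibitem[Ma2]{Ma2} N. G. Makarov, \emph{On the radial behavior of Bloch functions}, Soviet Math. Dokl. \textbf{40} (1990), 505--508.

\bibitem[Mat]{Mat} P. Mattila, \emph{Geometry of Sets and Measures in Euclidean Spaces}, Cambridge University Press, 1995.

\bibitem[Na]{Na} J. Nash, \emph{$C^1$ isometric imbeddings}, Ann. of Math. (2) \textbf{60} (1954), 383--396.

\bibitem[R]{R} B. Rai\c{t}\u{a}, \emph{Potentials for $\mathcal A$-quasiconvexity}, Calc. Var. Partial Differential Equations \textbf{58} (2019), article 105.

\bibitem[S]{S} E. M. Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, 1970.

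\bibitem[SZ]{SZ} E. M. Stein and A. Zygmund, \emph{On the differentiability of functions}, Studia Math. \textbf{23} (1964), 247--283.

\bibitem[WY]{WY} Z. Wang and C. Yue, \emph{Three spheres without CR umbilics}, arXiv:2612.24659.

\bibitem[Z]{Z} A. Zygmund, \emph{Smooth functions}, Duke Math. J. \textbf{12} (1945), 47--76.

\end{thebibliography}

\end{document}
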